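\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\def\R{\mathbb{R}}
\def\P{\mathcal{P}}
\def\sX{\mathsf{X}}
\def\sY{\mathsf{Y}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title{Output-Constrained Source Coding with a Random Threshold
and One Spare Codeword}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives short proofs of the two principal results of Saldi,
Linder, and Y\"uksel on fixed-rate randomized quantization with a
prescribed output distribution. Their rate-distortion theorem is
obtained from Shannon's random code by two changes: the encoder selects
the first codeword that passes a random threshold, and one spare
codeword is used when none passes. The output then has exactly the
required distribution, and the analysis reduces to a geometric series
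and the weak law of large numbers. Types, discretization, transport
inequalities, soft covering, and Poisson processes are not needed. Their
existence theorem for optimal quantizers is obtained by passing to a
weak limit of random codebooks. Both proofs hold for Polish alphabets
and for wider classes of distortion measures than the original ones.
\end{abstract}

\section{Introduction}

In randomized quantization the encoder and the decoder use shared
randomness to choose a quantizer with a given number of levels. This
freedom makes it possible to control the distribution of the
reproduction. Li, Klejsa, and Kleijn \cite{LKK} used it to make the
reproduction have the same distribution as the source. Saldi, Linder,
and Y\"uksel \cite{SLY} allowed an arbitrary output distribution and
established two principal results. First, a quantizer of minimum
distortion exists \cite[Theorem~3]{SLY}. Second, for an i.i.d.\ source
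and a prescribed i.i.d.\ output, the minimum distortion at rate $R$
converges to the least distortion of a single-letter coupling with
mutual information at most $R$ \cite[Theorem~7]{SLY}.

The existence proof in \cite{SLY} uses cyclical monotonicity, extreme
point representations, and measurable selection. The proof of the coding
theorem uses a result of Zamir and Rose \cite{ZR} on codes drawn from a
type class, Marton's inequality \cite{Mar}, and a discretization of both
alphabets. Later proofs of the coding theorem appear in work on limited
common randomness by the same authors \cite{SLY2} and, for equal source
and output distributions, by Wagner \cite{Wag}. Following Cuff
\cite{Cuf}, these apply the soft covering lemma to an idealized joint
distribution, compare it in total variation with that of an actual code,
and then correct the output by a coupling. Wagner's argument is the
simplest proof of a fixed-rate theorem of this kind that we know.

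Theis and Wagner \cite{TW} proved a variable-rate version by invoking
the Poisson functional representation of Li and El~Gamal \cite{LE}. To
reach a fixed rate along this route one also needs a tail bound for the
index chosen by the Poisson process \cite{LA,Li24}, and a correction of
the output. Ordinary rejection sampling \cite{CRBT,HALF} is more
elementary, but it requires a bounded density ratio, and truncating the
ratio makes it only approximate \cite{BP}.

In this paper we prove the coding theorem with an encoder that draws one
threshold and takes the first random codeword whose density ratio
exceeds it. A single formula shows both that the selected word has
exactly the desired joint distribution with the source and that its
index is rarely large. When the index is too large, the decoder outputs
a spare codeword. This replaces the soft covering lemma, the comparison
of joint distributions, and the Poisson machinery by a computation of a
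few lines. We also derive the existence theorem directly from
Prokhorov's theorem. No result of the papers cited above is used in the
proofs.

The ingredients have precedents. The sampling rule is the ``direct
sampling'' of Walker \emph{et al.} \cite{WLZD} (see also \cite{BD}), a
relative of slice sampling \cite{Nea}. The density of the threshold is
the width function of Goc and Flamich \cite{GF}, also used in
\cite{HALF}. Error bounds of the form \eqref{eq:oneshot} below are
familiar in channel simulation \cite{LiBook}. The spare codeword is a
simple form of the correction by a residual distribution in
\cite[Theorem~1]{Wag}, where uniform integrability is also used to
control the cost of the correction. The converse is the usual one. Our
contribution is to combine these ideas into a short and complete proof,
and to give the compactness argument for existence.

Section~\ref{sec:models} describes randomized quantizers through their
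codebooks. Section~\ref{sec:exist} treats the existence of an optimum,
and Section~\ref{sec:coding} the coding theorem. The achievability proof
is given in full in the text, and the other proofs are in the Appendix.

\section{Descriptions of a Randomized Quantizer}
\label{sec:models}

\subsection{Notation}

The source alphabet $\sX$ and the reproduction alphabet $\sY$ are Polish
spaces, and all sets and maps are Borel. The space $\P(\mathsf{E})$ of
probability measures on $\mathsf{E}$ carries the weak topology. Fix
$\mu\in\P(\sX)$ and $\psi\in\P(\sY)$, and let $\Gamma_{\mu,\psi}$ be the
set of their couplings. For a distortion measure
$\rho:\sX\times\sY\to[0,\infty]$ put $L(v)=\int\rho\,dv$. For
$\pi\in\Gamma_{\mu,\psi}$, the mutual information $I(\pi)$ is the
relative entropy of $\pi$ with respect to $\mu\otimes\psi$, so $I$ is
convex on $\Gamma_{\mu,\psi}$. Logarithms are to base~2.

We use the following textbook facts about Polish spaces \cite{Bil}.
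Every probability measure is tight, and every tight sequence has a
weakly convergent subsequence (Prokhorov's theorem). If $v_k\to v$, then
$\int g\,dv\le\liminf_k\int g\,dv_k$ for every lower semicontinuous
$g\ge0$, and $v(A)\ge\limsup_k v_k(A)$ for every closed $A$ (the
portmanteau theorem). Product measures converge when their factors do.

\subsection{Three models and the codebook}

An $M$-level quantizer is a map $q:\sX\to\sY$ with at most $M$ values.
Let $X\sim\mu$, and let $Z$ be a random element of a Polish space,
independent of $X$. Three ways to specify the joint law of the input $X$
and the output $Y$ are considered in \cite{SLY}.

\emph{Model 1:} $Y=d(e(X,Z),Z)$, where the encoder $e$ takes values in
$\{1,\dots,M\}$.

\emph{Model 2:} $Y=q(X,Z)$, where each $q(\,\cdot\,,z)$ is an $M$-level
quantizer.

\emph{Model 3:} The joint law is the mean $E[V]$ of a random probability
measure $V$, each value of which is the law of $(X,q(X))$ for some
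$M$-level quantizer $q$.

Let $\Gamma^{\rm R}_\mu(M)$ be the set of joint laws given by Model~3.
We work with a fourth description. An \emph{$M$-word code} is a triple
$(X,C,Y)$ in which $X\sim\mu$, the codebook $C=(C_1,\dots,C_M)\in\sY^M$
is independent of $X$, and
\[
 Y\in\{C_1,\dots,C_M\}\quad\text{almost surely.}
\]
The following lemma is proved in Appendix~A.

\begin{lemma}\label{lem:models}
Models 1, 2, and 3 and $M$-word codes all give the same set
$\Gamma^{\rm R}_\mu(M)$ of laws of $(X,Y)$.
\end{lemma}

\section{Optimal Quantization with a Prescribed Output Distribution}
\label{sec:exist}

The quantizers that meet the output constraint form the set
\[
 \Gamma^{\rm R}_{\mu,\psi}(M)=\Gamma^{\rm R}_\mu(M)\cap\Gamma_{\mu,\psi}.
\]
It contains $\mu\otimes\psi$, as one sees by taking
$C_1=\dots=C_M=Y\sim\psi$ independent of $X$.

\begin{theorem}\label{thm:exist}
The set $\Gamma^{\rm R}_\mu(M)$ is closed and
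$\Gamma^{\rm R}_{\mu,\psi}(M)$ is compact. If $\rho$ is lower
semicontinuous, then $L$ attains its minimum on
$\Gamma^{\rm R}_{\mu,\psi}(M)$.
\end{theorem}

The proof, given in Appendix~B, observes that the conditions defining a
code survive weak limits.

\begin{remark}
Theorem~3 of \cite{SLY} asserts that the minimum, when finite, is
attained for $\sX=\sY=\R^n$ if either $\rho$ is continuous and $\psi$
has compact support, or $\rho$ is the squared error.
Theorem~\ref{thm:exist} contains both cases. It also shows that
$\Gamma^{\rm R}_\mu(M)$ is compact when $\sY$ is compact. Doubt about
this point motivated the use of optimal transport in \cite{SLY}.
\end{remark}

\section{The Source Coding Theorem}
\label{sec:coding}

For blocks of length $n$ the source and output distributions are the
products $\mu^n$ and $\psi^n$, and the distortion measure is
$\rho_n(x^n,y^n)=\frac1n\sum_{i=1}^n\rho(x_i,y_i)$. For $R\ge0$ define
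\begin{align*}
 L_n(\mu,\psi,R)&=\inf\Bigl\{\int\rho_n\,dv:
   v\in\Gamma^{\rm R}_{\mu^n,\psi^n}(\lfloor2^{nR}\rfloor)\Bigr\},\\
 D(\mu,\psi,R)&=\inf\bigl\{L(\pi):\pi\in\Gamma_{\mu,\psi},\
   I(\pi)\le R\bigr\}.
\end{align*}

\noindent\textsc{Assumption 1}: There are nonnegative functions
$a\in L^1(\mu)$ and $b\in L^1(\psi)$ such that
$\rho(x,y)\le a(x)+b(y)$.

\begin{theorem}\label{thm:coding}
Under Assumption~1, for every $R\ge0$,
\[
 \lim_{n\to\infty}L_n(\mu,\psi,R)=D(\mu,\psi,R).
\]
\end{theorem}

\begin{remark}
(a) Theorem~7 of \cite{SLY} is the case $\sX=\sY=\R$,
$\rho(x,y)=(x-y)^2$, with $\mu$ and $\psi$ having finite second moments.
Take $a(x)=2x^2$ and $b(y)=2y^2$.

(b) The extension noted in \cite{SLY} to the $p$th power of a metric,
with finite $p$th moments, is covered in the same way. So is every
bounded $\rho$.
\end{remark}

\noindent\emph{Proof of Theorem~\ref{thm:coding}.}
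The lower bound holds at every block length, and it needs only the
one-letter marginals of the output. Its proof is in Appendix~C.

\begin{lemma}\label{lem:converse}
If $(X^n,C,Y^n)$ is a code with at most $2^{nR}$ words, $X^n\sim\mu^n$,
and $Y_i\sim\psi$ for each $i$, then
$E[\rho_n(X^n,Y^n)]\ge D(\mu,\psi,R)$.
\end{lemma}

The upper bound comes from a one-shot construction.

\begin{lemma}\label{lem:oneshot}
Let $\pi\in\Gamma_{\mu,\psi}$ have density $f$ with respect to
$\mu\otimes\psi$, and let $M\ge1$ and $K>0$. There are an $M$-word code
$(X,C,Y)$ with $Y\sim\psi$ and a random variable $\tilde Y$ with
$(X,\tilde Y)\sim\pi$ such that
\begin{equation}\label{eq:oneshot}
 \Pr\{Y\ne\tilde Y\}\le\pi\{f>K\}+\frac KM.
\end{equation}
\end{lemma}

\begin{proof}
For $t>0$ let $w(x,t)=\psi\{y:f(x,y)>t\}$. For $\mu$-a.e.\ $x$,
\[
 \int_0^\infty w(x,t)\,dt=\int f(x,y)\,\psi(dy)=1.
\]
Draw $X\sim\mu$, and given $X$ draw a threshold $T$ with density
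$w(X,\cdot\,)$. Independently, draw $C_1,C_2,\dots$ i.i.d.\ from $\psi$.
Put
\[
 J=\min\{j\ge1:f(X,C_j)>T\},\qquad \tilde Y=C_J.
\]
Given $(X,T)$, each word passes the threshold with probability $w(X,T)$,
which is positive almost surely. Hence $J<\infty$ almost surely. Writing
$w=w(x,t)$, the density of $(X,T,\tilde Y)$ on the event $\{J=j\}$, with
respect to $\mu(dx)\,dt\,\psi(dy)$, is
\begin{equation}\label{eq:joint}
 w\,(1-w)^{j-1}\,1_{\{t<f(x,y)\}}.
\end{equation}
The three factors account for the threshold, the $j-1$ failures, and the
success.

Where $w=0$ the indicator vanishes for $\psi$-a.e.\ $y$. So summing
\eqref{eq:joint} over $j$ gives $1_{\{t<f(x,y)\}}$ almost everywhere,
and integrating out $t$ gives $f(x,y)$. Thus $(X,\tilde Y)\sim\pi$.
Since $T<f(X,\tilde Y)$, we also have
\begin{align*}
 \Pr\{J\ge M\}
 &\le\Pr\{T>K\}+\int_{\sX}\!\int_0^K\! w(1-w)^{M-1}dt\,\mu(dx)\\
 &\le\pi\{f>K\}+K/M.
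\end{align*}
Here we used that $Mw(1-w)^{M-1}$ is a binomial probability and so is at
most~1.

Finally, draw a spare word $C_0$, independently of all the above, from
the conditional law of $\tilde Y$ given $J\ge M$ (from $\psi$ if this
event is null). Set
\[
 Y=\begin{cases}C_J,&J<M,\\ C_0,&J\ge M.\end{cases}
\]
On each of these two events $Y$ has the same conditional law as
$\tilde Y$, so $Y\sim\psi$. The codebook $C=(C_0,\dots,C_{M-1})$ is
independent of $X$ and contains $Y$, and $Y=\tilde Y$ unless $J\ge M$.
\end{proof}

Now let $\pi\in\Gamma_{\mu,\psi}$ satisfy $I(\pi)<R$, and choose $r$
with $I(\pi)<r<R$. Since $I(\pi)$ is finite, $\pi$ has a density $f$,
and $\log f$ is $\pi$-integrable with mean $I(\pi)$. Apply
Lemma~\ref{lem:oneshot} to $\pi^n$, whose density is
$\prod_i f(x_i,y_i)$, with $M=\lfloor2^{nR}\rfloor$ and $K=2^{nr}$. We
obtain a code with $Y^n\sim\psi^n$ for which
$\varepsilon_n=\Pr\{Y^n\ne\tilde Y^n\}$ satisfies
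\[
 \varepsilon_n\le\pi^n\Bigl\{\sum_{i=1}^n\log f(x_i,y_i)>nr\Bigr\}
   +2^{1-n(R-r)}.
\]
By the weak law of large numbers, $\varepsilon_n\to0$.

The event $\{Y^n=\tilde Y^n\}$ contributes at most
$E[\rho_n(X^n,\tilde Y^n)]=L(\pi)$ to the distortion. On its complement
we use the bound $\rho(x,y)\le2s+(a(x)-s)^++(b(y)-s)^+$, valid for every
$s>0$. Because $X_i\sim\mu$ and $Y_i\sim\psi$, this gives
\begin{align*}
 L_n(\mu,\psi,R)\le{}&L(\pi)+2s\varepsilon_n\\
 &+\int(a-s)^+d\mu+\int(b-s)^+d\psi.
\end{align*}
Letting $n\to\infty$ and then $s\to\infty$, we get
\begin{equation}\label{eq:ach}
 \limsup_{n\to\infty}L_n(\mu,\psi,R)\le L(\pi).
\end{equation}

It remains to allow $I(\pi)=R$. If $R>0$, then for $0<\theta<1$ the
coupling $(1-\theta)\pi+\theta(\mu\otimes\psi)$ has mutual information
at most $(1-\theta)R<R$. Apply \eqref{eq:ach} to it and let
$\theta\to0$, noting that $L(\mu\otimes\psi)<\infty$. If $R=0$, then
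$\pi=\mu\otimes\psi$, and $\pi^n$ is realized by a one-word code. Thus
\eqref{eq:ach} holds whenever $I(\pi)\le R$. Taking the infimum over
$\pi$ completes the proof.\qed

\begin{remark}
Assumption~1 can be weakened to $s_0:=L(\mu\otimes\psi)<\infty$. Fix
$\delta\in(0,1)$. Use the spare word on the event $F$ that either
$J\ge M$ or an independent coin of bias $\delta$ shows heads, and draw
it from the law of $\tilde Y^n$ given $F$. Again $Y^n\sim\psi^n$, and
now $\delta\le\Pr(F)\le\delta+o(1)$. Given $F$, the blocks $X^n$ and
$Y^n$ are independent, with laws at most $\mu^n/\Pr(F)$ and
$\psi^n/\Pr(F)$. Hence
\[
 E[\rho_n1_F]\le s_0\Pr(F)
   +\frac1\delta\int(\rho_n-s_0)^+\,d(\mu^n\otimes\psi^n).
\]
The integral tends to zero by the law of large numbers in $L^1$. Letting
$n\to\infty$ and then $\delta\to0$ gives \eqref{eq:ach}, and the rest of
the proof is unchanged.
\end{remark}

\section{Conclusion}

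Once a randomized quantizer is viewed as a codebook that is independent
of the source and contains the output, both principal theorems of
\cite{SLY} have brief proofs. Existence holds because this description
is preserved under weak limits. Achievability holds because a random
threshold reproduces any absolutely continuous coupling exactly, and one
spare word preserves the output distribution when the codebook is cut to
finite size. Like the scheme in \cite{SLY}, ours uses unlimited common
randomness. It does not address the tradeoff with the rate of common
randomness studied in \cite{SLY2,Wag}.

\section*{Appendix}

\subsection*{A. Proof of Lemma~\ref{lem:models}}

\emph{Model 1 to Model 2.} Take $q(x,z)=d(e(x,z),z)$.

\emph{Model 2 to Model 3.} Let $v_z$ be the law of $(X,q(X,z))$. By
Fubini's theorem, $z\mapsto\int g\,dv_z$ is measurable for every bounded
continuous $g$, so $V=v_Z$ is a random probability measure. Its mean is
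the law of $(X,q(X,Z))$.

\emph{Model 3 to a code.} Given $V$, let
$(X,Y),(X_1,Y_1),(X_2,Y_2),\dots$ be i.i.d.\ with law $V$. Then
$(X,Y)\sim E[V]$. Given $V$ and the sequence $(Y_i)$, the law of $X$ is
$\mu$, so $X$ is independent of $(Y_i)$. The second marginal of $V$ is
concentrated on at most $M$ points. Therefore, almost surely, the $Y_i$
take at most $M$ distinct values and $Y$ is one of them. Let $C$ list
these values in order of first appearance, padded to length $M$ with
copies of $Y_1$.

\emph{A code to Model 1.} Let $J$ be the least index with $Y=C_J$, and
let $p_j(x,c)$ be a regular version of $\Pr\{J=j\mid X=x,C=c\}$. Take
$Z=(C,U)$, with $U$ uniform on $(0,1]$ and independent of $(X,C)$.
Define $d(j,c,u)=c_j$ and
\[
 e(x,c,u)=\min\{j:p_1(x,c)+\dots+p_j(x,c)\ge u\}.
\]
Then $(X,C,e(X,Z))$ has the same law as $(X,C,J)$, so
$(X,d(e(X,Z),Z))$ has the same law as $(X,Y)$. When $\sY$ is Euclidean,
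so is $Z$, as required in \cite{SLY}.\qed

\subsection*{B. Proof of Theorem~\ref{thm:exist}}

Let $v_k\in\Gamma^{\rm R}_\mu(M)$ converge to $v$, and realize $v_k$ by
a code $(X^{(k)},C^{(k)},Y^{(k)})$. Regard $\sY$ as a Borel subspace of
a compact metric space $\bar\sY$. For $\R^n$ the one-point
compactification will do; in general, a Polish space is homeomorphic to
a $G_\delta$ subset of the Hilbert cube \cite[Theorem~4.14]{Kec}.

The laws of the codes on $\sX\times\bar\sY^M\times\bar\sY$ are tight,
since their first marginal is always $\mu$. Let $(X,C,Y)$ be a limit in
distribution along a subsequence. Then $(X,Y)\sim v$, and in particular
$Y\in\sY$ almost surely. The law of $(X,C)$ is a limit of product
measures with first factor $\mu$, so $X\sim\mu$ is independent of $C$.
The set $\bigcup_{j=1}^M\{(x,c,y):y=c_j\}$ is closed, so it has
probability one in the limit. Replacing each $C_j\notin\sY$ by a fixed
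point of $\sY$ now gives an $M$-word code with $(X,Y)\sim v$. Hence
$\Gamma^{\rm R}_\mu(M)$ is closed.

The set $\Gamma_{\mu,\psi}$ is closed and tight, so it is compact, and
so is its closed subset $\Gamma^{\rm R}_{\mu,\psi}(M)$. If $\rho$ is
lower semicontinuous, then so is $L$, which therefore attains its
minimum on this nonempty compact set.\qed

\subsection*{C. Proof of Lemma~\ref{lem:converse}}

Let $J$ be the least index with $Y^n=C_J$. Let $\pi_i$ be the law of
$(X_i,Y_i)$, and put $\bar\pi=\frac1n\sum_i\pi_i\in\Gamma_{\mu,\psi}$.
By the chain rule and the data processing inequality for general
alphabets \cite{Gra},
\begin{align*}
 nR\ge H(J)&\ge I(X^n;J\mid C)=I(X^n;C,J)\\
 &\ge I(X^n;Y^n)\ge\sum_{i=1}^nI(\pi_i)\ge nI(\bar\pi).
\end{align*}
The equality uses the independence of $X^n$ and $C$. The last two steps
use the independence of the $X_i$ and the convexity of $I$. Therefore
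$E[\rho_n(X^n,Y^n)]=L(\bar\pi)\ge D(\mu,\psi,R)$.\qed

\begin{thebibliography}{99}

\bibitem{LKK} M.~Li, J.~Klejsa, and W.~B. Kleijn, ``On distribution
preserving quantization,'' arXiv:1108.3728, 2011.

\bibitem{SLY} N.~Saldi, T.~Linder, and S.~Y\"uksel, ``Randomized
quantization and source coding with constrained output distribution,''
\emph{IEEE Trans. Inf. Theory}, vol.~61, no.~1, 2015; arXiv:1309.2915.

\bibitem{ZR} R.~Zamir and K.~Rose, ``Natural type selection in adaptive
lossy compression,'' \emph{IEEE Trans. Inf. Theory}, vol.~47, no.~1,
2001.

\bibitem{Mar} K.~Marton, ``Bounding $\bar d$-distance by informational
divergence: A method to prove measure concentration,'' \emph{Ann.
Probab.}, vol.~24, no.~2, 1996.

\bibitem{SLY2} N.~Saldi, T.~Linder, and S.~Y\"uksel, ``Output
constrained lossy source coding with limited common randomness,''
\emph{IEEE Trans. Inf. Theory}, vol.~61, no.~9, 2015; arXiv:1411.5767.

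\bibitem{Wag} A.~B. Wagner, ``The rate-distortion-perception tradeoff:
The role of common randomness,'' arXiv:2202.04147, 2022.

\bibitem{Cuf} P.~Cuff, ``Distributed channel synthesis,'' \emph{IEEE
Trans. Inf. Theory}, vol.~59, no.~11, 2013.

\bibitem{TW} L.~Theis and A.~B. Wagner, ``A coding theorem for the
rate-distortion-perception function,'' arXiv:2104.13662, 2021.

\bibitem{LE} C.~T. Li and A.~El~Gamal, ``Strong functional
representation lemma and applications to coding theorems,'' \emph{IEEE
Trans. Inf. Theory}, vol.~64, no.~11, 2018.

\bibitem{LA} C.~T. Li and V.~Anantharam, ``A unified framework for
one-shot achievability via the Poisson matching lemma,'' \emph{IEEE
Trans. Inf. Theory}, vol.~67, no.~5, 2021.

\bibitem{Li24} C.~T. Li, ``Pointwise redundancy in one-shot lossy
compression via Poisson functional representation,'' arXiv:2401.14805,
2024.

\bibitem{CRBT} M.~X. Cao, N.~Ramakrishnan, M.~Berta, and M.~Tomamichel,
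``Channel simulation: Finite blocklengths and broadcast channels,''
\emph{IEEE Trans. Inf. Theory}, vol.~70, no.~10, 2024.

\bibitem{HALF} S.~Hill, F.~Alajaji, T.~Linder, and G.~Flamich,
``Rejection sampling is optimal for relative entropy coding,''
arXiv:2604.23076, 2026.

\bibitem{BP} A.~Block and Y.~Polyanskiy, ``The sample complexity of
approximate rejection sampling with applications to smoothed online
learning,'' arXiv:2302.04658, 2023.

\bibitem{WLZD} S.~G. Walker, P.~W. Laud, D.~Zantedeschi, and P.~Damien,
``Direct sampling,'' \emph{J. Comput. Graph. Statist.}, vol.~20, no.~3,
2011.

\bibitem{BD} M.~Braun and P.~Damien, ``Scalable rejection sampling for
Bayesian hierarchical models,'' arXiv:1401.8236, 2014.

\bibitem{Nea} R.~M. Neal, ``Slice sampling,'' \emph{Ann. Statist.},
vol.~31, no.~3, 2003.

\bibitem{GF} D.~Goc and G.~Flamich, ``On channel simulation with causal
rejection samplers,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2024.

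\bibitem{LiBook} C.~T. Li, ``Channel simulation: Theory and applications
to lossy compression and differential privacy,'' \emph{Found. Trends
Commun. Inf. Theory}, vol.~21, no.~6, pp.~847--1106, 2024.

\bibitem{Bil} P.~Billingsley, \emph{Convergence of Probability
Measures}, 2nd ed. Wiley, 1999.

\bibitem{Kec} A.~S. Kechris, \emph{Classical Descriptive Set Theory}.
Springer, 1995.

\bibitem{Gra} R.~M. Gray, \emph{Entropy and Information Theory}, 2nd ed.
Springer, 2011.

\end{thebibliography}
\end{document}
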